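# A short proof of the classification of $\mathbb Z_p$-modules with partial decomposition bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jacoby and Loth classified the $\mathbb Z_p$-modules with partial decomposition bases up to partial isomorphism, or equivalently up to $L_{\infty\omega}$-equivalence. We prove their theorem, including its explicit back-and-forth system, directly from the definitions. The proof consists of one matrix computation and three applications of the fact that a finitely generated torsion module is finite.

## 1. The theorem

All modules are over $R=\mathbb Z_p$, the integers localized at a prime $p$.

For a module $G$, put $G_0=G$, $G_{\alpha+1}=pG_\alpha$, and $G_\lambda=\bigcap_{\alpha<\lambda}G_\alpha$ at limit ordinals. Let $G_\infty$ be the eventual value of this chain, so that $pG_\infty=G_\infty$. The *height* $|x|$ is the ordinal $\alpha$ with $x\in G_\alpha\setminus G_{\alpha+1}$, or $\infty$ if $x\in G_\infty$. Heights are always computed in the ambient module. For a submodule $M\subseteq G$, write
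$$M_\alpha=M\cap G_\alpha,\qquad M[p]=\{x\in M:px=0\},\qquad M^0=\{x\in G:p^kx\in M\text{ for some }k\}.$$
Put $G_\alpha^+=G_{\alpha+1}$ for an ordinal $\alpha$, and $G_\infty^+=0$. For $\alpha$ an ordinal or $\infty$, the modified Ulm invariant is
$$\hat u(\alpha,G)=\min\{\dim_{R/pR}G_\alpha[p]/G_\alpha^+[p],\ \omega\}.$$

The *Ulm sequence* of $x$ is $U(x)=(|p^ix|)_{i<\omega}$. Two sequences are equivalent if some tail of one equals some tail of the other. We call the class of $U(x)$ the *type* of $x$, and write $n_e(X)$ for the number of elements of type $e$ in a finite set $X$.

A *decomposition set* is an $R$-linearly independent set $X\subseteq G$ such that $|\sum r_xx|=\min|r_xx|$ for all linear combinations of its elements. A *partial decomposition basis* of $G$ is a nonempty family $\mathcal C$ of finite decomposition sets such that, for $X\in\mathcal C$ and $a\in G$, some $Y\in\mathcal C$ has $X\subseteq Y$ and $a\in\langle Y\rangle^0$. By iteration, $a$ can be replaced by any finite subset of $G$. The modified Warfield invariant is
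$$\hat w(e,G)=\sup_{X\in\mathcal C}n_e(X)\le\omega .$$
We prove below that it does not depend on $\mathcal C$.

To *rescale* a decomposition set $X$ is to multiply each of its elements by some power of $p$. The result is a decomposition set with the same types and the same $\langle X\rangle^0$. Call $\mathcal C$ *closed* if it is closed under taking subsets and rescaling. The rescaled subsets of the members of any partial decomposition basis form a closed one: to extend such a set, extend the member it came from and rescale the same elements.

Finally, $G\cong_pH$ means that there is a *back-and-forth system* between $G$ and $H$. This is a nonempty set of isomorphisms between subgroups of $G$ and $H$, each of which extends within the set to include any given element of $G$ in its domain, or of $H$ in its range. By Karp's theorem [12], $G\cong_pH$ if and only if $G$ and $H$ are $L_{\infty\omega}$-equivalent. The proof does not use this translation.

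**Theorem** (Jacoby–Loth [5, Theorem 4.7]). *Let $G$ and $H$ be modules with partial decomposition bases. Then $G\cong_pH$ if and only if $\hat u(\alpha,G)=\hat u(\alpha,H)$ for every $\alpha$, an ordinal or $\infty$, and $\hat w(e,G)=\hat w(e,H)$ for every class $e$.*

*Suppose these invariants agree. Let $\mathcal C,\mathcal C'$ be closed partial decomposition bases of $G,H$. Let $X_0\in\mathcal C$ and $Y_0\in\mathcal C'$, and let $f_0:X_0\to Y_0$ be a bijection preserving Ulm sequences. Let $I$ be the set of all maps $f:S\to T$ for which there are $X\in\mathcal C$ and $Y\in\mathcal C'$ such that:*

1. *$S\subseteq G$ and $T\subseteq H$ are finitely generated submodules;*
2. *$f$ is a height-preserving isomorphism;*
3. *$X\subseteq S\subseteq\langle X\rangle^0$ and $Y\subseteq T\subseteq\langle Y\rangle^0$;*
4. *$f(X)=Y$;*
5. *$X_0\subseteq X$ and $f$ extends $f_0$.*

*Then $I$ is a back-and-forth system.*

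In [5] the bases are assumed closed under subsets and all nonzero integer multiples, which implies that they are closed in our sense.

## 2. Previous work and what is new

Barwise and Eklof [1] proved the torsion case by the extension method of Kaplansky and Mackey [11]. Warfield [15] introduced the additional invariants for mixed modules, and Stanton [14] gave a basis-free definition of them. Göbel, Leistner, Loth and Strüngmann [2] proved related results for modules with nice decomposition bases.

The theorem above originates in Jacoby's 1980 dissertation. The simplest proof I know is the streamlined one in [5]. Further work treats the global case [7], bounded quantifier rank [6], the languages $L_{\kappa\omega}$ [13], and the connection [8] with the theory of Hill and Megibben (see [3]). There is also a monograph [9]. I know these further works only through their abstracts or tables of contents, so the detailed comparison below is with [5].

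I keep the plan of [5]: extend a map first to new basis elements and then to $p$-th roots. The statements of the four lemmas below are known in substance. The contribution is their direct proofs, which remove the supporting theory.

| Step | In [5] | Here |
|---|---|---|
| Invariance of $\hat w$ | Interleaves two infinite chains, then cites Warfield's invariance theorem (Theorems 3.3, 3.4). | One finite matrix congruence (Lemma 1). |
| Adjoining a basis element | Splits off the divisible part, adds an auxiliary torsion module, and runs a second back-and-forth argument against a direct sum of rank-one modules (Lemmas 4.5, 4.6). | A chain of submodules of a finite module drops only finitely often (Lemma 2). |
| Maximal heights in cosets | Cites Hunter–Richman [4, Lemma 8.1] and a lemma of Warfield on nice submodules (Lemmas 4.3, 4.4). | One direct finiteness argument (Lemma 3). |
| Adjoining a root | Cites Kaplansky [10, Lemma 13], normalizes the root a second time, and treats two ordinal cases and height $\infty$ separately (Lemma 4.1, Theorems 4.2, 4.7). | One count of roots for all three cases (Lemma 4). |

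The largest saving is Lemma 2, whose proof is a single paragraph. The four lemmas are independent of one another, and no result from the references is used in the proof. Lemma 1 adapts the familiar Krull–Schmidt device of factoring an identity map and reducing modulo the radical.

## 3. Four lemmas

We use the following elementary facts without comment.

- $|x+y|\ge\min\{|x|,|y|\}$, with equality if $|x|\ne|y|$.
- Units of $R$ preserve heights, and $|px|>|x|$ unless $|x|=\infty$.
- Submodules of finitely generated modules are finitely generated, and finitely generated torsion modules are finite.

**Lemma 1 (counting types).** *Let $X$ belong to a partial decomposition basis of $G$, and let $Y$ be any finite decomposition set with $X\subseteq\langle Y\rangle^0$. Then $n_e(X)\le n_e(Y)$ for every $e$.*

*Proof.* Choose a finite decomposition set $Z\supseteq X$ with $Y\subseteq\langle Z\rangle^0$. Let $x_1,\dots,x_n$ be the elements of $X$ of type $e$. Rescale $Z$ so that $U(x_1)=\dots=U(x_n)$, and then rescale $Y$ so that $Y\subseteq\langle Z\rangle$. For some power $q$ of $p$ we can write
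$$qx_i=\sum_{y\in Y}a_{iy}\,y\qquad(1\le i\le n).$$
Let $b_{yj}$ be the coefficient of $x_j$ when $y$ is expressed in terms of $Z$. Then $\sum_y a_{iy}b_{yj}=q\delta_{ij}$. Since $Y$ and $Z$ are decomposition sets, we have, term by term,
$$U(qx_i)\le U(a_{iy}y)\le U(a_{iy}b_{yj}x_j).$$
If $a_{iy}b_{yj}\notin pqR$, then $a_{iy}b_{yj}$ divides $q$, so the last sequence is at most $U(qx_j)=U(qx_i)$. Equality then holds throughout. Since $a_{iy}\ne0$, the element $y$ has type $e$. Consequently
$$\sum_{y\text{ of type }e}a_{iy}b_{yj}\equiv q\delta_{ij}\pmod{pq}.$$
The $n\times n$ matrix on the left is therefore $q$ times an invertible matrix, and has rank $n$ over $\mathbb Q$. It is also the product of an $n\times n_e(Y)$ matrix and an $n_e(Y)\times n$ matrix. Hence $n\le n_e(Y)$. ∎

Let $\mathcal C,\mathcal D$ be partial decomposition bases of $G$, and fix $Y\in\mathcal D$. Each $X\in\mathcal C$ lies in $\langle Y'\rangle^0$ for some $Y'\in\mathcal D$ containing $Y$, and then $n_e(X)\le n_e(Y')$. By symmetry, $\hat w$ does not depend on the basis. Moreover,
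$$\hat w(e,G)=\sup\{n_e(Y'):Y\subseteq Y'\in\mathcal D\}\qquad\text{for every }Y\in\mathcal D.\tag{1}$$

**Lemma 2 (a new basis element).** *Let $X\cup\{x\}$ be a finite decomposition set with $x\notin X$. Let $S$ be a finitely generated submodule with $X\subseteq S\subseteq\langle X\rangle^0$. Then for all sufficiently large $n$,*
$$|s+z|=\min\{|s|,|z|\}\qquad(s\in S,\ z\in Rp^nx).$$

*Proof.* Put $F=\langle X\rangle$. Since $S/F$ is finite, the set $E$ of ordinals $\alpha$ with $F+S_\alpha\ne F+S_{\alpha+1}$ is finite. Each ordinal occurs at most once in $U(x)$, so for large $n$ no $z\in Rp^nx$ has height in $E$. Suppose the formula fails for such a $z$ and some $s\in S$. Then $|s|=|z|=\alpha<|s+z|$ for an ordinal $\alpha\notin E$. Thus $s\in F+S_{\alpha+1}$, so some $w\in F$ has $|s-w|>\alpha$. This gives $|w+z|>\alpha=|z|$, which is impossible because $X\cup\{x\}$ is a decomposition set. ∎

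**Lemma 3 (maximal heights).** *Let $X$ be a finite decomposition set, and let $S$ be a finitely generated submodule with $X\subseteq S\subseteq\langle X\rangle^0$. For each $a\in\langle X\rangle^0$, the coset $a+S$ has an element of maximal height.*

*Proof.* Suppose not. Then the heights in $a+S$ are ordinals, and their supremum $\lambda$ is a limit ordinal that is not attained. Put $F=\langle X\rangle$, choose a power $q$ of $p$ with $q(S+Ra)\subseteq F$, and let
$$K=\{z\in S+Ra: qz\in F_\lambda\}.$$
The module $K/F_\lambda$ is finite, and adding an element of $F_\lambda$ does not change a height below $\lambda$. So only finitely many heights below $\lambda$ occur in $K$. Fix $\alpha<\lambda$ greater than all of them.

For $x\in X$, the modules $(Rx)_\beta$ with $\alpha\le\beta<\lambda$ form a descending chain in the cyclic module $(Rx)_\alpha$. If the chain is eventually constant, it eventually equals its intersection $(Rx)_\lambda$. Otherwise it drops infinitely often, and so eventually lies in $q(Rx)_\alpha$. Since $X$ is a finite decomposition set, $F_\beta=\bigoplus_{x\in X}(Rx)_\beta$, and some $\beta$ with $\alpha\le\beta<\lambda$ satisfies
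$$F_\beta\subseteq F_\lambda+qF_\alpha .$$

Take $z\in a+S$ with $|z|\ge\beta$. Then $qz\in F_\beta$, so $q(z-w)\in F_\lambda$ for some $w\in F_\alpha$. Thus $z-w\in K$. Its height is at least $\alpha$, and is below $\lambda$ because $z-w\in a+S$. This contradicts the choice of $\alpha$. ∎

**Lemma 4 (a new root).** *Let $f:S\to T$ be a height-preserving isomorphism between finitely generated submodules of $G$ and $H$. Suppose that $a\in G\setminus S$, that $pa\in S$, and that $\alpha=|a|$ is the maximal height in $a+S$ (possibly $\alpha=\infty$). If $\hat u(\alpha,G)=\hat u(\alpha,H)$, then $f$ extends to a height-preserving isomorphism $S+Ra\to T+Rb$ for some $b\in H$ with $pb\in T$.*

*Proof.* Each of $G_\alpha$, $pG_\alpha$, $G_\alpha^+$, $pG_\alpha^+$ is either some $G_\gamma$ or $0$. Hence $s\in S$ lies in one of them exactly when $f(s)$ lies in the corresponding submodule of $H$. Consider the sets of roots
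$$A=\{z\in G_\alpha:pz=pa\},\qquad B=\{z\in H_\alpha:pz=f(pa)\}.$$
We have $a\in A$, and $B\ne\emptyset$ because $f(pa)\in pH_\alpha$. So $A$ and $B$ are cosets of $G_\alpha[p]$ and $H_\alpha[p]$.

Let bars denote images in $G/G_\alpha^+$ or $H/H_\alpha^+$. By the hypothesis on $\hat u$, the sets $\bar A$ and $\bar B$ are both infinite or have the same finite size. For $s\in S$,
$$\bar s\in\bar A\iff s\in G_\alpha\ \text{ and }\ ps-pa\in pG_\alpha^+ ,$$
and the analogous equivalence holds for $T$, $B$ and $f(pa)$. So the isomorphism $\bar S\to\bar T$ induced by $f$ maps $\bar A\cap\bar S$ onto $\bar B\cap\bar T$. These two sets are finite, because any two elements of $\bar A\cap\bar S$ differ by an element of the finite module $\bar S[p]$.

The hypotheses on $a$ give $\bar a\notin\bar S$, so $\bar A\cap\bar S\ne\bar A$. Comparing sizes, we get $\bar B\cap\bar T\ne\bar B$. Choose $b\in B$ with $\bar b\notin\bar T$. Then $b\notin T$, $pb=f(pa)$, and $|b|=\alpha$ is the maximal height in $b+T$.

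Both $a$ and $b$ have order $p$ modulo $S$ and $T$ respectively, so $s+ra\mapsto f(s)+rb$ is a well-defined isomorphism. By maximality,
$$|a+s|=\min\{\alpha,|s|\}=|b+f(s)|\qquad(s\in S).$$
Every element of $(S+Ra)\setminus S$ is a unit multiple of some $a+s$. Hence the extension preserves heights. ∎

## 4. Proof of the theorem

### Equal invariants make $I$ a back-and-forth system

Closed bases always exist, and $X_0=Y_0=\emptyset$ is always allowed. So this part also proves that equal invariants imply $G\cong_pH$.

The linear extension $\langle X_0\rangle\to\langle Y_0\rangle$ of $f_0$ preserves heights, because $X_0,Y_0$ are decomposition sets and $f_0$ preserves Ulm sequences. Thus $I\neq\emptyset$. Let $f:S\to T$ belong to $I$, with associated sets $X,Y$. We can extend it in two ways.

**(a)** *If $X\cup\{x\}\in\mathcal C$ and $x\notin X$, then $f$ has an extension in $I$ whose associated set in $\mathcal C$ is $X\cup\{p^ix\}$ for some $i$.*

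Let $e$ be the type of $x$. Then
$$n_e(Y)=n_e(X)<\hat w(e,G)=\hat w(e,H).$$
By (1) and closure under subsets, there is $y\notin Y$ of type $e$ with $Y\cup\{y\}\in\mathcal C'$. Choose $x'=p^ix$ and $y'=p^jy$ with $U(x')=U(y')$. After increasing $i$ and $j$ by the same amount, Lemma 2 gives
$$|s+rx'|=\min\{|s|,|rx'|\}=\min\{|f(s)|,|ry'|\}=|f(s)+ry'|$$
for all $s\in S$ and $r\in R$. The sums $S+Rx'$ and $T+Ry'$ are direct, by condition 3 and the independence of $X\cup\{x\}$ and $Y\cup\{y\}$. So $s+rx'\mapsto f(s)+ry'$ belongs to $I$, with associated sets $X\cup\{x'\}$ and $Y\cup\{y'\}$.

**(b)** *If $a\in G$ and $pa\in S$, then $f$ has an extension in $I$ with domain $S+Ra$.*

We may assume $a\notin S$. By Lemma 3 we may also assume that $a$ has maximal height in $a+S$. Lemma 4 gives the extension, and the associated sets $X,Y$ are unchanged.

Now let $a\in G$ be arbitrary, and choose $X'\in\mathcal C$ with $X\subseteq X'$ and $a\in\langle X'\rangle^0$. Since $\mathcal C$ is closed, we can apply (a) to the elements of $X'\setminus X$ in turn. The resulting domain contains a rescaling of $X'$, and hence contains $p^ma$ for some $m$. Applying (b) to $p^{m-1}a,\dots,pa,a$ puts $a$ in the domain.

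The hypotheses and the definition of $I$ are symmetric under passing to inverse maps. So any element of $H$ can likewise be put in the range.

### Partial isomorphism implies equal invariants

Let $J$ be a back-and-forth system between $G$ and $H$. Extending each member by $f(s/m)=f(s)/m$, for integers $m$ prime to $p$, we may assume that its members are isomorphisms of submodules.

By induction on $\alpha$, every $f\in J$ maps $G_\alpha\cap\operatorname{dom}f$ into $H_\alpha$. The zero and limit cases are immediate. At a successor, write the given element as $pz$ with $z$ in the preceding term of the chain, and extend $f$ within $J$ to $z$. The same argument applies to inverses, so all members of $J$ preserve heights.

If $\hat u(\alpha,G)\ge n$, take $n$ elements of $G_\alpha[p]$ that are independent modulo $G_\alpha^+[p]$, and a member of $J$ defined on them. Their images show that $\hat u(\alpha,H)\ge n$.

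Next, let $\mathcal C,\mathcal C'$ be partial decomposition bases of $G,H$, and let $X\in\mathcal C$. Choose $f\in J$ defined on $X$, and then $Y\in\mathcal C'$ with $f(X)\subseteq\langle Y\rangle^0$. Extend $f$ within $J$ so that its range contains $Y$. Then $f^{-1}(Y)$ is a decomposition set and $X\subseteq\langle f^{-1}(Y)\rangle^0$. By Lemma 1,
$$n_e(X)\le n_e(f^{-1}(Y))=n_e(Y)\le\hat w(e,H).$$

Thus $\hat u(\alpha,G)\le\hat u(\alpha,H)$ and $\hat w(e,G)\le\hat w(e,H)$. Symmetry gives equality in both. ∎
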